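\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_{+}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\FID}{I^{\boxplus}}
\newcommand{\REG}{I^{\boxplus}_{r+}}

\begin{document}
\title{On the Closure Properties of Free Regular Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arizmendi, Hasebe and Sakuma proved that the laws of free subordinators are stable under free multiplicative convolution, free multiplicative powers $t\geq1$ and boolean powers $t\leq1$, and that multiplication by such a law preserves free infinite divisibility. We derive all four statements from one consequence of the Schwarz lemma, applied directly to free cumulant transforms. The proof uses no Bercovici--Pata bijection, no Belinschi--Nica homomorphism and no free additive convolution power.

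We also prove directly their description of the squares of symmetric freely infinitely divisible laws. No moment or support assumption is added.
\end{abstract}

\section{Introduction}

The law of a subordinator is described by a nonnegative drift and a L\'evy measure on the positive half-line. The same data define a class of laws in free probability. A freely infinitely divisible measure $\mu$ is called \emph{free regular} if its free cumulant transform has the form
\begin{equation}\label{reg}
\calC_\mu(z)=\eta z+\int_{(0,\infty)}\frac{zx}{1-zx}\,\ell(dx),
\qquad \eta\geq0,\quad \int_{(0,\infty)}\min(1,x)\,\ell(dx)<\infty .
\end{equation}
Arizmendi, Hasebe and Sakuma \cite{AHS} identified these measures with the laws of free subordinators and proved the two theorems recalled in Section~\ref{main}.

Their deductions are short, but they rest on several earlier theories. Products are treated with the boolean-to-free Bercovici--Pata bijection $\mathbb{B}$ \cite{BP}, the theorem of Belinschi and Nica \cite{BN} that $\mathbb{B}$ respects $\boxtimes$, and a support criterion of Hasebe \cite{Has}. Multiplicative powers need a dilation identity from \cite{BN} and a lemma of Benaych-Georges \cite{BG}, whose proof uses the limit theorem of \cite{BP}. Boolean powers need a formula of Arizmendi and Hasebe \cite{AH13}, obtained from a commutation relation between free and boolean powers. Squares need a theorem of P\'erez-Abreu and Sakuma \cite{PS} and the symmetric $S$-transform \cite{AP}. The homomorphism property was later rederived from multiplicative subordination in \cite{AH16,AHK}.

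Our purpose is to give a proof that uses none of these results. A measure is free regular exactly when both $\calC(z)$ and $R(z)=\calC(z)/z$ extend to Pick functions. For each operation, the new transforms are explicit Pick expressions in $z$ and in a solution $w$ of $w=\Phi(z,w)$, where
\[
\Phi(z,w)=\frac{\calC_\mu(zR_\sigma(w))}{R_\sigma(w)},\qquad
z^{1/t}\,\calC_\mu(w)^{1-1/t},\qquad
\frac{1}{1/z-(1-t)R_\mu(w)}
\]
for $\mu\boxtimes\sigma$, $\mu^{\boxtimes t}$ and $\mu^{\uplus t}$, respectively. Each $\Phi$ maps a pair of points of the upper half-plane to the upper half-plane. The Schwarz lemma then makes $w$ a Pick function of $z$, which gives the result.

The fixed point method is that of Belinschi and Bercovici \cite{BB07}, who used it to construct subordination functions, and we claim no novelty for Lemma~\ref{fix}. The equations we use for a product are the $R$-transform form of the multiplication law of Burda, Janik and Nowak \cite{BJN}. Those for the two powers are counterparts of equations in \cite{BB05} and \cite{AH13}. Our contribution is the observation that \eqref{reg} makes this method apply to the cumulant transforms themselves, so that one argument gives all the closure properties.

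Section~\ref{main} states the theorems and Section~\ref{prel} lists the standard facts we quote. Section~\ref{frm} contains the criterion for free regularity and the fixed point lemma. The theorems are proved in Sections~\ref{clos} and~\ref{sq}, and Section~\ref{ex} gives two examples.

\section{Main results}\label{main}

We write $\calM$ and $\calM^+$ for the probability measures on $\real$ and on $[0,\infty)$, and $\FID$ and $\REG$ for the freely infinitely divisible and the free regular ones. Both theorems below are due to \cite{AHS}.

\begin{theorem}\label{T1}
For $\mu,\nu\in\REG$ and $\sigma\in\FID$:
\begin{enumerate}[{\rm (1)}]
\item $\mu\boxtimes\nu\in\REG$;
\item $\mu^{\boxtimes t}\in\REG$ for $t\geq1$;
\item $\mu^{\uplus t}\in\REG$ for $0\leq t\leq1$;
\item $\mu\boxtimes\sigma\in\FID$.
\end{enumerate}
\end{theorem}

Let $\mu^p$ be the image of $\mu$ under $x\mapsto|x|^p$, let $\mathrm{Sym}(\mu)$ be the average of $\mu$ and its reflection, and let $m$ be the free Poisson law, for which $\calC_m(z)=z/(1-z)$.

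\begin{theorem}\label{T2}
\begin{enumerate}[{\rm (1)}]
\item Every symmetric $\mu\in\FID$ satisfies $\mu^2=m\boxtimes\sigma$ for some $\sigma\in\REG$, and hence $\mu^2\in\REG$. Conversely, $\mathrm{Sym}\big((m\boxtimes\sigma)^{1/2}\big)\in\FID$ for every $\sigma\in\REG$.
\item If this $\mu$ is compound free Poisson with rate $\lambda$ and jump distribution $\nu$, then $\sigma$ is compound free Poisson with rate $\lambda$ and jump distribution $\nu^2$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{prel}

\subsection{Analytic tools}

Let $\Cp$ be the upper half-plane. A \emph{Pick function} is an analytic map $\Cp\to\Cp\cup\real$. Our transforms are extended to the lower half-plane by conjugation. For $\rho\in\calM$ with Cauchy transform $G_\rho$, put
\[
\Psi_\rho(\zeta)=\int_\real\frac{\zeta x}{1-\zeta x}\,\rho(dx),\qquad
g_\rho(\zeta)=G_\rho(1/\zeta)=\zeta\,(1+\Psi_\rho(\zeta)).
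\]
Then $g_\rho$ is a nonconstant self-map of $\Cp$. The transforms $R_\rho$ and $\calC_\rho(z)=zR_\rho(z)$ are defined, in a truncated cone at $0$, by
\begin{equation}\label{fe}
\calC_\rho(g_\rho(\zeta))=\Psi_\rho(\zeta),\qquad\text{that is,}\qquad
R_\rho(g_\rho(\zeta))=\frac1\zeta-\frac1{g_\rho(\zeta)} .
\end{equation}
The boolean power \cite{SW} is defined for $t\geq0$ by
\begin{equation}\label{boole}
\frac{1}{g_{\rho^{\uplus t}}(\zeta)}=\frac{t}{g_\rho(\zeta)}+\frac{1-t}{\zeta}.
\end{equation}

Suppose that $\rho\in\calM^+\setminus\{\delta_0\}$, or that $\rho$ has compact support and positive mean. Then $\Psi_\rho$ is real analytic with positive derivative on an interval $(-\varepsilon,0)$, and tends to $0$ at $0$. If $\chi_\rho$ denotes its inverse, the $S$-transform $S_\rho(y)=\frac{1+y}{y}\chi_\rho(y)$ is positive for small $y<0$ and determines $\rho$. For example, $S_m(y)=1/(1+y)$. We have
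\begin{equation}\label{mult}
S_{\mu\boxtimes\sigma}=S_\mu S_\sigma
\end{equation}
if $\mu,\sigma\in\calM^+\setminus\{\delta_0\}$ \cite{BV}, and also if $\mu\in\calM^+$ and $\sigma\in\calM$ both have compact support and positive mean \cite{Vo}. For $t\geq1$, the power $\mu^{\boxtimes t}\in\calM^+$ is defined by $S_{\mu^{\boxtimes t}}=S_\mu^t$ \cite{BB05}. The map $\boxtimes:\calM^+\times\calM\to\calM$ is weakly continuous \cite[Corollary 5.3.35]{AGZ}.

Given finitely many measures with an $S$-transform, we let $V$ be the upper half of a small disc centered at a small $y_0<0$. For each of them $\chi_\rho$ is real near $y_0$ and $\chi_\rho'(y_0)>0$, so $\chi_\rho(V)$ is an open subset of $\Cp$. Moreover,
\begin{equation}\label{param}
\Psi_\rho(\chi_\rho(y))=y,\qquad g_\rho(\chi_\rho(y))=yS_\rho(y)\in\Cp\qquad(y\in V).
\end{equation}

\subsection{Free infinite divisibility}

By \cite[Theorem 5.10]{BV}, $\rho\in\FID$ if and only if $R_\rho$ extends to a Pick function. In that case \eqref{fe} holds on all of $\Cp$, and
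\begin{equation}\label{LK}
R_\rho(z)=\gamma+\int_\real\frac{z+x}{1-zx}\,\tau(dx).
\end{equation}
This is a bijection between $\FID$ and the pairs $(\gamma,\tau)$ of a real number and a finite measure. Weak convergence of the pairs implies weak convergence of the laws \cite[Theorem 3.8]{BNT}. Note that $R_\rho(\Cp)\subset\Cp$ unless $\rho$ is a point mass.

The representation \eqref{reg} is the case $\gamma=\eta+\int\frac{x}{1+x^2}\ell(dx)$, $\tau(dx)=\frac{x^2}{1+x^2}\ell(dx)$. The compound free Poisson law with rate $\lambda$ and jump distribution $\nu$ is given by $\calC=\lambda\Psi_\nu$.

\subsection{Stieltjes functions}

We use a classical theorem of Krein \cite[Appendix, Theorems A.4 and A.5]{KN}. If $P(z)$ and $zP(z)$ are both Pick functions, then
\begin{equation}\label{krein}
P(z)=\eta+\int_{[0,\infty)}\frac{\kappa(ds)}{s-z},\qquad \eta\geq0,\quad\kappa\geq0,\quad\int\frac{\kappa(ds)}{1+s}<\infty .
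\end{equation}

\section{Free regular measures}\label{frm}

\subsection{Characterization by Pick functions}

For $\mu\in\REG$, formula \eqref{reg} defines $\calC_\mu$ on $\mathbb{C}\setminus[0,\infty)$. This domain contains the product of any two points of $\Cp$.

\begin{lemma}\label{H}
Let $\mu\in\REG\setminus\{\delta_0\}$. Then
\[
H_\mu(a,b):=\calC_\mu(ab)/b\in\Cp\qquad\text{for } a,b\in\Cp .
\]
Moreover, $\calC_\mu(\Cp)\subset\Cp$ and $\mu\in\calM^+$.
\end{lemma}

\begin{proof}
We have
\[
H_\mu(a,b)=\eta a+\int\frac{x}{1/a-bx}\,\ell(dx),
\]
and the denominator lies in the lower half-plane. The same is true for $b=1$, so $\calC_\mu(\Cp)\subset\Cp$. Hence $\Psi_\mu=\calC_\mu\circ g_\mu$ is a Pick function, and $\Psi_\mu(1/z)=\int\frac{x\,\mu(dx)}{z-x}$ has negative imaginary part on $\Cp$. By Stieltjes inversion, $x\,\mu(dx)$ is a positive measure.
\end{proof}

\begin{proposition}\label{crit}
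Let $\rho\in\calM$. Put $y=\Psi_\rho(\zeta)$ and $z=g_\rho(\zeta)$, where $\zeta$ ranges over a nonempty open set $U\subset\Cp$. If $y/z=P(z)$ for a Pick function $P$, then $\rho\in\FID$. If also $y=Q(z)$ for a Pick function $Q$, then $\rho\in\REG$.
\end{proposition}

\begin{proof}
By the identity theorem $\Psi_\rho/g_\rho=P\circ g_\rho$ on $\Cp$. So $P$ extends $R_\rho$, and $\rho\in\FID$. Under the second hypothesis, $zP(z)=Q(z)$ on the open set $g_\rho(U)$, hence on $\Cp$, and \eqref{krein} applies. By \eqref{LK}, $\kappa(\{0\})=-\lim_{\varepsilon\downarrow0}\calC_\rho(i\varepsilon)=0$. The substitution $s=1/x$ now turns \eqref{krein} into \eqref{reg}.
\end{proof}

\begin{corollary}\label{closed}
The classes $\FID$ and $\REG$ are weakly closed.
\end{corollary}

\begin{proof}
Let $\rho_n\in\FID$ converge to $\rho$. By \eqref{fe}, $R_{\rho_n}\circ g_{\rho_n}\to\Psi_\rho/g_\rho$. By Montel's theorem, a subsequence of $R_{\rho_n}$ converges locally uniformly to a Pick function $P$, and $P\circ g_\rho=\Psi_\rho/g_\rho$. If every $\rho_n$ is free regular, $zP(z)$ is a Pick function too. Apply Proposition~\ref{crit}.
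\end{proof}

\subsection{A fixed point lemma}

\begin{lemma}\label{fix}
Let $\Phi:\Cp\times\Cp\to\Cp$ be analytic and not a function of its second variable alone. There is an analytic map $\omega:\Cp\to\Cp$ such that $w=\Phi(z,w)$ implies $w=\omega(z)$.
\end{lemma}

\begin{proof}
Replace $\Cp$ by the unit disc and write $\Phi_z=\Phi(z,\cdot)$. We may assume that the equation has a solution.

No $\Phi_a$ is an automorphism. Otherwise, put $f_z=\Phi_a^{-1}\circ\Phi_z$. By the Schwarz--Pick lemma in the variable $z$, the hyperbolic distance from $f_z(w)$ to $f_a(w)=w$ is at most the distance from $z$ to $a$. So $f_z(w)-w\to0$ as $|w|\to1$. The maximum principle gives $f_z(w)=w$, that is, $\Phi_z=\Phi_a$ for all $z$, which is excluded.

By Montel's theorem, a subsequence of the analytic functions $z\mapsto\Phi_z^{\circ k}(0)$ converges to an analytic function $\omega$ with $|\omega|\leq1$. If $\Phi_z$ fixes $w$, its iterates converge to $w$ by the Schwarz lemma, so $\omega(z)=w$. In particular $\omega$ takes a value in the open disc, and therefore $|\omega|<1$ everywhere.
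\end{proof}

\section{Closure properties}\label{clos}

We prove Theorem~\ref{T1}. Multiplication by a point mass is a dilation, and powers of point masses are point masses. The assertions are clear in these cases, so we assume that none of $\mu,\nu,\sigma$ is a point mass.

\begin{proof}[Proof of (1) and (4)]
Let $\mu\in\REG$ and $\sigma\in\FID$, and suppose first that they are in one of the two cases of \eqref{mult}. Put $\rho=\mu\boxtimes\sigma$ and, for $y\in V$,
\[
u=yS_\mu(y),\qquad v=yS_\sigma(y),\qquad z=yS_\rho(y).
\]
By \eqref{fe} and \eqref{param}, these points lie in $\Cp$ and $y=\calC_\mu(u)=\calC_\sigma(v)$. Equation \eqref{mult} reads $uv=yz$, or $u=zR_\sigma(v)$. Consequently
\[
v=H_\mu(z,R_\sigma(v)),\qquad y/z=H_\mu(R_\sigma(v),z).
\]
By Lemma~\ref{H}, and since $\calC_\mu$ is not constant, Lemma~\ref{fix} applies to $\Phi(z,w)=H_\mu(z,R_\sigma(w))$. It gives $v=\omega(z)$, and so
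\[
y/z=H_\mu\big(R_\sigma(\omega(z)),z\big),\qquad y=\calC_\sigma(\omega(z)).
\]
The first right-hand side is a Pick function of $z$, and so is the second if $\sigma\in\REG$. Proposition~\ref{crit}, with $U=\chi_\rho(V)$, shows that $\rho\in\FID$, and that $\rho\in\REG$ if $\sigma\in\REG$. Since $\REG\subset\calM^+$, this proves (1).

For (4) in general, define $\mu_n$ by restricting $\ell$ to $(0,n]$ in \eqref{reg}. Define $\sigma_n$ by restricting $\tau$ to $[-n,n]$ in \eqref{LK} and replacing $\gamma$ by $\gamma_n\to\gamma$, chosen so that $R_{\sigma_n}(0)\neq0$. The $R$-transforms of $\mu_n$ and $\sigma_n$ are analytic at $0$, so these laws have compact support, and $\sigma_n$ has nonzero mean. The cases already treated, applied to $\sigma_n$ or to its reflection, give $\mu_n\boxtimes\sigma_n\in\FID$. These measures converge to $\mu\boxtimes\sigma$, which lies in $\FID$ by Corollary~\ref{closed}.
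\end{proof}

\begin{proof}[Proof of (2)]
Let $\rho=\mu^{\boxtimes t}$. For $y\in V$, the points $u=yS_\mu(y)$ and $z=yS_\mu(y)^t$ lie in $\Cp$, and $y=\calC_\mu(u)$. If $V$ is small, then $y,u,z$ have arguments near $\pi$ and $S_\mu(y)$ has argument near $0$. Hence, with principal branches,
\[
u=z^{1/t}y^{1-1/t}=z^{1/t}\,\calC_\mu(u)^{1-1/t}.
\]
A weighted geometric mean of two points of $\Cp$ lies in $\Cp$, so Lemma~\ref{fix} gives $u=\omega(z)$. Thus $y=Q(z)$ for the Pick function $Q=\calC_\mu\circ\omega$. The relation $\omega(z)=z^{1/t}Q(z)^{1-1/t}$ extends to $\Cp$ by the identity theorem, and yields
\[
\arg Q(z)-\arg z=t\big(\arg Q(z)-\arg\omega(z)\big).
\]
The left side is less than $\pi$. The right side is nonnegative, because $Q/\omega=R_\mu\circ\omega$ is a Pick function. So $Q(z)/z$ is a Pick function, and Proposition~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of (3)]
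The case $t=0$ gives $\delta_0$. Let $0<t\leq1$ and $\rho=\mu^{\uplus t}$. For $\zeta\in\Cp$, put $u=g_\mu(\zeta)$, $z=g_\rho(\zeta)$ and $y=\Psi_\rho(\zeta)$. By \eqref{fe} and \eqref{boole},
\begin{equation}\label{b2}
\frac1z=\frac1u+(1-t)R_\mu(u),\qquad \frac yz=\frac1\zeta-\frac1z=tR_\mu(u).
\end{equation}
The first equation says that $u=\Phi(z,u)$ for $\Phi(z,w)=\big(1/z-(1-t)R_\mu(w)\big)^{-1}$, which takes values in $\Cp$. Lemma~\ref{fix} gives $u=\omega(z)$, and \eqref{b2} becomes
\[
\frac yz=tR_\mu(\omega(z)),\qquad y=\frac{t}{1-t+1/\calC_\mu(\omega(z))}.
\]
Both are Pick functions of $z$, and Proposition~\ref{crit} applies.
\end{proof}

\section{Squares of symmetric distributions in $\FID$}\label{sq}

The proof of Theorem~\ref{T2} needs only \eqref{fe} and the $S$-transform on $\calM^+$. The correspondence \eqref{corr} below is that of \cite[Theorem 12]{PS}, and we include its derivation. The computation after it is close to those in \cite{AHS,BG}.

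\begin{proof}[Proof of Theorem~\ref{T2}]
Reflecting a measure in $\FID$ changes the sign of $\gamma$ and reflects $\tau$. So $\mu\in\FID$ is symmetric exactly when $\gamma=0$ and $\tau$ is symmetric. Averaging \eqref{LK} over $\pm x$ then gives
\begin{equation}\label{corr}
\calC_\mu(z)=\int_\real\frac{z^2(1+x^2)}{1-z^2x^2}\,\tau(dx)=\calC_\sigma(z^2).
\end{equation}
Here $\sigma\in\REG$ has $\eta=\tau(\{0\})$, and its $\ell$ is the image under $x\mapsto x^2$ of $(1+x^{-2})\tau(dx)$, $x\neq0$. As $\int\frac{s}{1+s}\ell(ds)=\tau(\real\setminus\{0\})$, every $\sigma\in\REG$ arises from some symmetric $\mu\in\FID$.

We claim that $\mu^2=m\boxtimes\sigma$. This is clear if $\tau=0$. Otherwise take a small $y<0$, and $\zeta\in\Cp$ with $\zeta^2=\chi_{\mu^2}(y)$. By symmetry $\Psi_\mu(\zeta)=\Psi_{\mu^2}(\zeta^2)=y$, so \eqref{fe} and \eqref{corr} give
\[
y=\calC_\sigma\big(\zeta^2(1+y)^2\big)=\calC_\sigma\big(y(1+y)S_{\mu^2}(y)\big).
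\]
Equation \eqref{fe} for $\sigma$ extends by continuity to the negative half-line, where it gives $y=\calC_\sigma(yS_\sigma(y))$. Since $\calC_\sigma$ is strictly increasing there,
\[
S_{\mu^2}(y)=\frac{S_\sigma(y)}{1+y}=S_{m\boxtimes\sigma}(y),
\]
which proves the claim. Theorem~\ref{T1}(1) gives $\mu^2\in\REG$. The converse follows because every $\sigma\in\REG$ occurs in \eqref{corr} and $\mu=\mathrm{Sym}\big((\mu^2)^{1/2}\big)$.

Finally, suppose that $\calC_\mu=\lambda\Psi_\nu$. This function is even by \eqref{corr}, so
\[
\calC_\sigma(z^2)=\frac\lambda2\big(\Psi_\nu(z)+\Psi_\nu(-z)\big)=\lambda\Psi_{\nu^2}(z^2),
\]
which is (2).
\end{proof}

\section{Examples}\label{ex}

\begin{example}
For $\mu=m$ we have $H_m(a,b)=a/(1-ab)$. The fixed point equation for $m\boxtimes\sigma$ is $1/z=1/w+R_\sigma(w)$, so $\omega=g_\sigma$ by \eqref{fe}. We recover the familiar formula $\calC_{m\boxtimes\sigma}=\calC_\sigma\circ g_\sigma=\Psi_\sigma$.
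\end{example}

\begin{example}
The semicircle law $w_+$ with mean $2$ and variance $1$ lies in $\FID\cap\calM^+$, but $w_+\boxtimes w_+\notin\FID$ by a result of Sakuma (see \cite[Section 5]{AHS}). The step that fails for it is Lemma~\ref{H}: the function $\calC_{w_+}(ab)/b=2a+a^2b$ takes the value $-i$ at $(a,b)=(i,3i)$.
\end{example}

\end{document}
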